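\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tet}{\theta}
\newcommand{\sig}{\sigma}
\newcommand{\Di}{{\cal D}}
\newcommand{\Fi}{{\cal F}}
\newcommand{\Gi}{{\cal G}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Xb}{{\mathbf X}}
\newcommand{\Sf}{S^\La_{\rm fin}}
\newcommand{\Hf}{\Hi_{\rm fin}}
\newcommand{\nuX}{\overline\nu_{\rm X}}
\newcommand{\nuY}{\overline\nu_{\rm Y}}
\newcommand{\un}{\underline}
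\newcommand{\up}{\uparrow}
\newcommand{\sub}{\subset}
\newcommand{\beh}{\backslash}
\newcommand{\di}{\mathrm{d}}
\newcommand{\asto}[1]{\underset{{#1}\to\infty}{\longrightarrow}}
\newcommand{\Asto}[1]{\underset{{#1}\to\infty}{\Longrightarrow}}

\begin{document}

\title{Complete convergence for monotone duals\\ of interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Latz and Swart (2023) constructed the dual of a monotone interacting particle system for infinite initial states. For the cooperative contact process on $\Z^d$, they proved that the dual converges to its upper invariant law from every nontrivial homogeneous initial law, and they asked for a complete convergence theorem. We prove such a theorem in all dimensions and for their whole range of parameters: from every initial state, the dual converges to a mixture of its upper invariant law and the point mass at the empty state. The result extends to a class of reflection symmetric attractive spin systems, and on general grids we give a necessary and sufficient condition. The weight in the mixture is determined by the smallest nontrivial invariant law of the forward process, which we show to be the limit of every finite system conditioned on survival. In general, this weight cannot be replaced by the probability that the dual stays nonempty.
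\end{abstract}

{\setlength{\parskip}{-2pt}\tableofcontents}

\section{Introduction and main results}

\subsection{Monotone particle systems}\label{S:setup}

We work in the setting of Latz and Swart \cite{LS23}. The local state space $S$ is a finite partially ordered set with least element $0$ and greatest element $\top$, and the grid $\La$ is a countable set. The space $S^\La$ carries the product topology and the product order. We write $\un a$ for the constant configuration with value $a$, and $\Sf$ for the set of configurations with finitely many nonzero coordinates. We consider Markov processes $(X_t)_{t\geq 0}$ on $S^\La$ with generator
\begin{equation}\label{Gdef}
Gf(x)=\sum_{m\in\Gi}r_m\big\{f\big(m(x)\big)-f(x)\big\}.
\end{equation}
Here $\Gi$ is a countable collection of continuous monotone maps $m:S^\La\to S^\La$, each of which fixes $\un 0$ and can change only a finite set $\Di(m)$ of sites. Write $i\to_mj$ if $i\neq j$ and $m(x)(j)$ depends on $x(i)$. We assume throughout that the rates $r_m\geq 0$ satisfy
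\begin{equation}\label{sum}
\sup_{i\in\La}\sum_{m\in\Gi}r_m\Big(1_{\Di(m)}(i)+\big|\{j:i\to_mj\}\big|+\big|\{j:j\to_mi\}\big|\Big)<\infty.
\end{equation}

Applying each map $m$ at the times of a Poisson process of rate $r_m$ gives a stochastic flow $(\Xb_{s,t})_{s\leq t}$ of continuous monotone maps that fix $\un 0$ and preserve $\Sf$. The process $X^x_t:=\Xb_{0,t}(x)$ is Feller; see \cite[Sections 1.2 and 1.3]{LS23}. We let $\Fi_t$ be the $\sig$-field generated by the Poisson points with times in $(0,t]$, and put
\[
\Omega_x:=\{X^x_t\neq\un 0\ \forall t\geq 0\},\qquad\tet(x):=\P[\Omega_x].
\]
The process \emph{survives} if $\tet(x)>0$ for some $x\in\Sf$, and \emph{dies out} otherwise. Its upper invariant law $\nuX$ is the limit law of $X^{\un\top}_t$. We call a law on $S^\La$ \emph{nontrivial} if it gives no mass to $\un 0$.

The main example is the \emph{cooperative contact process} on $\Z^d$, with $S=\{0,1\}$ and parameters $\al\in[0,1]$ and $\de\geq 0$. At each site $j$, the value $x(j)$ is replaced by
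\[
\begin{array}{lll}
0&\mbox{at rate }\de,&\\[2pt]
x(j)\vee x(i)&\mbox{at rate }\frac{1-\al}{2d},&\mbox{for each nearest neighbour $i$ of $j$},\\[4pt]
x(j)\vee\big(x(i)\wedge x(i')\big)&\mbox{at rate }\frac{\al}{2d(2d-1)},&\mbox{for each ordered pair $i\neq i'$ of neighbours.}
\end{array}
\]
The case $\al=0$ is the contact process, whose critical death rate we denote by $\de_{\rm c}$. For $\al>0$ the process is not additive.

\subsection{The dual process}

Monotone duality goes back to Gray \cite{Gra86} and was developed further by Sturm and Swart \cite{SS18}. The facts below are taken from \cite[Sections 1.3, 1.4 and 2.4]{LS23}.

Let $\Hi$ be the set of antichains $Y\sub\Sf\beh\{\un 0\}$ and let $\Hf$ consist of the finite ones. Put
\[
Y^\up:=\{x\in S^\La:x\geq y\mbox{ for some }y\in Y\},\qquad\psi(x,Y):=1_{Y^\up}(x).
\]
The map $Y\mapsto Y^\up$ is a bijection from $\Hi$ onto the open increasing sets that do not contain $\un 0$. The space $\Hi$ has a compact metrisable topology in which $Y_n\to Y$ if and only if $\psi(x,Y_n)\to\psi(x,Y)$ for all $x\in\Sf$. The \emph{monotone dual} started in $Y$ is defined by
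\begin{equation}\label{dual}
\psi(x,Y_t)=\psi\big(\Xb_{-t,0}(x),Y\big)\qquad(x\in S^\La,\ t\geq 0).
\end{equation}
It is a Feller process on $\Hi$ with left-continuous paths. It stays in $\Hf$ if it starts there, and $\emptyset$ is a trap. It has an upper invariant law $\nuY$, which satisfies
\begin{equation}\label{upchar}
\int\nuY(\di Y)\prod_{k=1}^n\psi(x_k,Y)=\P\big[\Omega_{x_1}\cap\cdots\cap\Omega_{x_n}\big]\qquad(x_1,\ldots,x_n\in\Sf).
\end{equation}
The products in (\ref{upchar}) are continuous and distribution determining. Since $\Hi$ is compact, they are also convergence determining.

\subsection{Complete convergence}

For the cooperative contact process with $(\al,\de)\neq(1,0)$, Latz and Swart proved that $Y_t$ converges in law to $\nuY$ if $Y_0$ is a.s.\ nonempty and has a translation invariant law \cite[Section~1.6]{LS23}. They asked whether some form of complete convergence holds without translation invariance \cite[Section~1.7]{LS23}. Our main result answers this question. Define
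\[
p(Y):=\P^Y\big[Y_t\mbox{ does not converge to $\emptyset$ as }t\to\infty\big]\qquad(Y\in\Hi).
\]
The dual can converge to $\emptyset$ without ever reaching it, since its elements can grow in size or move away.

\begin{theorem}[Complete convergence]\label{T:main}
Let $d\geq 1$ and $(\al,\de)\neq(1,0)$. The monotone dual of the cooperative contact process on $\Z^d$ satisfies
\begin{equation}\label{cc}
\P^Y\big[Y_t\in\,\cdot\,\big]\Asto{t}p(Y)\,\nuY+\big(1-p(Y)\big)\,\de_\emptyset\qquad\mbox{for all }Y\in\Hi.
\end{equation}
In particular, every invariant law of the dual is a convex combination of $\nuY$ and $\de_\emptyset$.
\end{theorem}

The point $(\al,\de)=(1,0)$ has to be excluded. There, a configuration with one particle never changes, so by (\ref{dual}) the dual remembers which one-particle configurations belong to $Y$.

\subsection{Persistence and the minimal invariant law}

Theorem~\ref{T:main} comes from a criterion that is valid on any grid and requires no translation invariance. We call the process \emph{irreducible} if $\P[X^x_t\geq y]>0$ for all $t>0$ and $x,y\in\Sf\beh\{\un 0\}$. For finite $K\sub\La$ let $V_K:=\{x:x(i)\neq 0\mbox{ for some }i\in K\}$, and for an initial law $\mu$ put
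\[
\ell(\mu):=\sup_K\,\liminf_{t\to\infty}\P^\mu[X_t\in V_K],\qquad\ell(x):=\ell(\de_x).
\]
Clearly $\ell(x)\leq\tet(x)$. We call the process \emph{persistent} if $\ell(x)=\tet(x)$ for all $x\in\Sf$. On $\Z^d$, this means that given survival, the distance from the origin to the nearest particle is tight.

\begin{theorem}[Criterion for complete convergence]\label{T:crit}
Assume that the process with generator (\ref{Gdef}) is irreducible and survives. If it is persistent, then there is a nontrivial invariant law $\nu_\ast$ with the following properties.
\begin{enumerate}
\item $\P[X^x_t\in\,\cdot\,]\Rightarrow\tet(x)\nu_\ast+(1-\tet(x))\de_{\un 0}$ as $t\to\infty$, for all $x\in\Sf$.
\item $\nu_\ast\leq\nu$ in the stochastic order, for each nontrivial invariant law $\nu$.
\item The dual satisfies (\ref{cc}), and $p(Y)=\nu_\ast(Y^\up)>0$ for all $Y\neq\emptyset$.
\end{enumerate}
Conversely, if (\ref{cc}) holds and $p(Y)>0$ for some $Y\in\Hf$, then the process is persistent.
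\end{theorem}

We call $\nu_\ast$ the \emph{minimal invariant law}. We can verify persistence for a large class of systems on $\Z^d$. We identify elements of $\{0,1\}^{\Z^d}$ with subsets of $\Z^d$ and write $B_r:=[-r,r]^d\cap\Z^d$. Suppose that each jump changes one site, that a vacant site $j$ becomes occupied at rate $\beta(x-j)$, and that an occupied site $j$ becomes vacant at rate $\kappa(x-j)$. We speak of a \emph{symmetric spin system} if:
\begin{itemize}
\item $\beta(x)$ and $\kappa(x)$ depend only on $x\cap B_R\beh\{0\}$, for some integer $R\geq 1$, and are invariant under reflection in each coordinate hyperplane;
\item $\beta$ is nondecreasing, $\beta(\un 0)=0$, and $\beta(\{i\})>0$ for each nearest neighbour $i$ of the origin;
\item $\kappa$ is nonincreasing and strictly positive.
\end{itemize}
Such a system is irreducible and can be written as in Subsection~\ref{S:setup}. The dual depends on the choice of the maps in (\ref{Gdef}), and our results hold for every choice. The cooperative contact process with $\al<1$ and $\de>0$ is a symmetric spin system.

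\begin{theorem}[Symmetric spin systems]\label{T:sym}
Each symmetric spin system that survives is persistent, and satisfies $\ell(x)=1$ for all infinite $x$. In particular, the conclusions of Theorem~\ref{T:crit} hold for it.
\end{theorem}

By Theorem~\ref{T:crit}~(ii), $\nu_\ast$ is translation invariant whenever the rates are.

\subsection{Survival of the dual process}

In the complete convergence theorem for the contact process, the weight of the upper invariant law is the probability of never reaching the empty state. One might therefore expect that
\begin{equation}\label{naive}
p(Y)=\P^Y\big[Y_t\neq\emptyset\ \forall t\geq 0\big].
\end{equation}
Part (ii) of the next proposition shows that this is false for some infinite $Y$.

\begin{proposition}[Infinite initial states]\label{P:inf}
Consider a symmetric spin system that survives.
\begin{enumerate}
\item If $Y$ contains infinitely many translates of one configuration, then $p(Y)=1$.
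\item For each $\eps>0$ there is a $Y\in\Hi$ with $p(Y)\leq\eps$ and $\P^Y[Y_t\neq\emptyset\ \forall t\geq 0]=1$.
\end{enumerate}
\end{proposition}

Suppose that $Y_0\neq\emptyset$ a.s.\ and that its law is invariant under one nonzero translation. By Poincar\'e recurrence, part (i) applies to $Y_0$ almost surely. This shows how the theorem of Latz and Swart is contained in (\ref{cc}). For finite initial states, (\ref{naive}) amounts to a uniqueness statement for the forward process.

\begin{lemma}[Finite initial states]\label{L:equiv}
For a symmetric spin system that survives, the following are equivalent.
\begin{enumerate}
\item $\nu_\ast=\nuX$.
\item Formula (\ref{naive}) holds for all $Y\in\Hf$.
\item $\P[X^x_t\in\,\cdot\,]\Rightarrow\tet(x)\nuX+(1-\tet(x))\de_{\un 0}$ as $t\to\infty$, for all $x\in\{0,1\}^{\Z^d}$.
\end{enumerate}
\end{lemma}

Our last two results show that these conditions sometimes hold and sometimes fail.

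\begin{theorem}[Uniqueness]\label{T:uniq}
The cooperative contact process satisfies $\nu_\ast=\nuX$ in the following cases:
\begin{enumerate}
\item $d=1$, $\de>0$, and the process survives;
\item $d\geq 1$ and $(\al,\de)\in U_d$, where $U_d$ is a relatively open subset of $[0,1)\times[0,\infty)$ that contains $\{0\}\times[0,\de_{\rm c})$ and $[0,1)\times\{0\}$.
\end{enumerate}
The density $\rho(\al,\de)$ of $\nuX$ is continuous on $U_d$.
\end{theorem}

\begin{theorem}[Nonuniqueness]\label{T:two}
There is a symmetric spin system on $\Z^2$ that survives and has $\nu_\ast\neq\nuX$.
\end{theorem}

\subsection{Discussion and open problems}

Complete convergence for the contact process on $\Z^d$ is due to Bezuidenhout and Grimmett \cite{BG90}. Foxall \cite{Fox16} extended it to a class of multi-type additive systems. For the contact process on general graphs, Salzano and Schonmann \cite{SS97} introduced the second lowest extremal invariant measure and a notion of partial convergence towards it. Our $\nu_\ast$ is an analogue of their measure, and persistence resembles the known criteria for the contact process in \cite{SS97} and \cite[Section~I.1]{Lig99}. These results use additive duality. In one dimension, coupling between the extreme particles can take its place, as in \cite{Gra86} and in Durrett's recent complete convergence theorem for the $k$-creation process \cite{Dur26}. On $\Z^d$, both methods identify the limit with $\nuX$, so by Theorem~\ref{T:two} neither can work for all symmetric spin systems. We use instead Lemma~\ref{L:key} below, which turns a limes superior into a limes inferior without identifying the limit.

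The proof of Theorem~\ref{T:sym} adapts the block construction of \cite{BG90}, as presented in \cite[Section~I.2]{Lig99}. Bezuidenhout and Gray \cite{BG94} first carried out such a construction without additivity. We give the details because we need particles near the origin at all large times. Theorems \ref{T:crit} and \ref{T:sym} imply that survival forces $\nuX$ to be nontrivial, a fact that \cite{LS23} describes as folklore; see \cite{CS26} for recent work on this question for additive systems. The proof of Theorem~\ref{T:uniq}~(i) is the classical one-dimensional coupling. Part (ii) uses a recursion of the type of Aizenman and Holley \cite{AH87}. The example in Theorem~\ref{T:two} is built from an eroder in the sense of Toom \cite{Too80}.

Theorem~\ref{T:main} covers all initial states and all parameters, but Theorem~\ref{T:uniq} is only a partial result. For $d\geq 2$ we expect that the cooperative contact process has $\nu_\ast=\nuX$ throughout the region where $\al<1$ and the process survives. We have not proved this. By Theorem~\ref{T:two}, a proof has to use the particular form of the birth rates. It would show that $\rho$ is continuous in that region. Our results also do not decide whether, for small $\al>0$, survival and nontriviality of $\nuX$ have the same critical point, which is another question from \cite{LS23}.

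\subsubsection*{Outline}

Theorem~\ref{T:crit} is proved in Subsections \ref{S:fin} and \ref{S:dual}, and Theorem~\ref{T:sym} in Subsection~\ref{S:sym}. Subsection~\ref{S:weight} contains the proofs of Proposition~\ref{P:inf} and Lemma~\ref{L:equiv}. Theorems \ref{T:main} and \ref{T:uniq} are proved in Subsection~\ref{S:coop} and Theorem~\ref{T:two} in Subsection~\ref{S:two}. The appendix collects the comparison results that we use.

\section{Proofs}

\subsection{Finite systems}\label{S:fin}

In this subsection we prove two lemmas about the forward process. For an increasing Borel set $O\sub S^\La$ with $\un 0\notin O$, put
\[
\ga(O):=\sup_{y\in\Sf}\,\limsup_{t\to\infty}\P[X^y_t\in O].
\]

\begin{lemma}[Comparison with finite systems]\label{L:key}
If the process is irreducible, then for each initial law $\mu$ and each such $O$,
\[
\liminf_{t\to\infty}\P^\mu[X_t\in O]\geq\ell(\mu)\ga(O).
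\]
\end{lemma}

\begin{proof}
Write $\ell=\ell(\mu)$ and $\ga=\ga(O)$. We may assume that both are positive. Fix $0<\eps<\min\{\ga,\ell/3\}$. Choose $y\in\Sf$ such that $\P[X^y_t\in O]\geq\ga-\eps$ for arbitrarily large $t$. Choose $K$ and $s_0$ such that $\P^\mu[X_s\in V_K]\geq\ell-\eps$ for all $s\geq s_0$. Each $x\in V_K$ dominates one of the finitely many nonzero configurations supported on $K$, so irreducibility gives
\begin{equation}\label{cK}
c:=\inf_{x\in V_K}\P[X^x_1\geq y]>0.
\end{equation}
Take $n$ with $(1-c)^{\eps n}\leq\eps$. Then take times $t_1>\cdots>t_n$, at distance at least one from each other, with $\P[X^y_{t_k}\in O]\geq\ga-\eps$ for all $k$.

Let $t\geq t_1+s_0+1$ and put $s_k:=t-t_k$ for $1\leq k\leq n$. Call $k$ a \emph{trial} if $X_{s_k-1}\in V_K$, and call a trial \emph{successful} if $X_{s_k}\geq y$. The number $N$ of trials satisfies $N\leq n$ and $\E^\mu[N]\geq(\ell-\eps)n$. Hence $\P^\mu[N\geq\eps n]\geq\ell-2\eps$. The outcomes of all earlier trials are known at time $s_k-1$, and given the past up to that time, a trial at $k$ succeeds with probability at least $c$. Therefore
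\[
\P^\mu\big[N\geq\eps n\mbox{ and no trial is successful}\big]\leq(1-c)^{\eps n}\leq\eps.
\]
So some trial succeeds with probability at least $\ell-3\eps$. We decompose according to the first successful trial $k$ and use the Markov property at time $s_k$. Since $t-s_k=t_k$, monotonicity yields $\P^\mu[X_t\in O]\geq(\ell-3\eps)(\ga-\eps)$. Letting $t\to\infty$ and then $\eps\to 0$ completes the proof.
\end{proof}

\begin{lemma}[Convergence on the event of survival]\label{L:stable}
Assume that the process is irreducible and persistent. Then for $O$ as above, $x\in\Sf$, and each event $E$ in $\Fi_\infty:=\sig(\bigcup_t\Fi_t)$,
\[
\P\big[E\cap\{X^x_t\in O\}\big]\asto{t}\ga(O)\,\P[E\cap\Omega_x].
\]
\end{lemma}

\begin{proof}
Lemma~\ref{L:key} gives $\liminf_t\P[X^x_t\in O]\geq\tet(x)\ga(O)$. Since $X^x_s\in\Sf$, the Markov property at time $s$ and Fatou's lemma give
\[
\limsup_{t\to\infty}\P[X^x_t\in O]\leq\P[X^x_s\neq\un 0]\,\ga(O).
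\]
Letting $s\to\infty$ proves the claim when $E$ is the whole space. If $E\in\Fi_s$, then by the Markov property and dominated convergence the limit exists and equals
\[
\ga(O)\,\E[1_E\,\tet(X^x_s)]=\ga(O)\,\P[E\cap\Omega_x].
\]
Every event in $\Fi_\infty$ can be approximated in probability by such events.
\end{proof}

We record two more facts. By Fatou's lemma and monotone convergence,
\begin{equation}\label{fatou}
\ell(\mu)\geq\E^\mu\big[\ell(X_s)\big]\qquad(s\geq 0).
\end{equation}
By L\'evy's zero-one law, $\tet(X^x_t)=\P[\Omega_x\,|\,\Fi_t]$ converges to $1_{\Omega_x}$. Hence
\begin{equation}\label{levy}
\sup_{x\in\Sf}\tet(x)=1\quad\mbox{if the process survives.}
\end{equation}

\subsection{The dual process}\label{S:dual}

\begin{proof}[Proof of Theorem~\ref{T:crit}]
Assume that the process is persistent. We proceed in four steps and then prove the converse.

\emph{Step 1: construction of $\nu_\ast$.} Fix $x_0\in\Sf$ with $\tet(x_0)>0$ and let $\mu_t$ be the law of $X^{x_0}_t$ given $\Omega_{x_0}$. By Lemma~\ref{L:stable}, $\mu_t(O)\to\ga(O)$ for each increasing Borel set $O\not\ni\un 0$. By M\"obius inversion, the indicators of the sets $\{x:x\geq y\}$ with $y\in\Sf$ span the functions that depend on finitely many coordinates. So $\mu_t$ converges weakly to a law $\nu_\ast$, and $\nu_\ast(O)=\ga(O)$ if $O$ depends on finitely many coordinates. Lemma~\ref{L:stable} now gives (i).

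The limit in (i) is invariant because the process is Feller. Since $\de_{\un 0}$ is invariant, so is $\nu_\ast$. Moreover
\[
\tet(x_0)=\ell(x_0)=\tet(x_0)\sup_K\nu_\ast(V_K),
\]
so $\nu_\ast$ is nontrivial. Invariance and (\ref{cK}) then show that
\begin{equation}\label{support}
\nu_\ast\big(\{x:x\geq y\}\big)>0\qquad(y\in\Sf).
\end{equation}

\emph{Step 2: minimality.} A nontrivial invariant law $\nu$ has $\ell(\nu)=1$. By Lemma~\ref{L:key}, $\nu(O)\geq\ga(O)$ for each increasing Borel set $O\not\ni\un 0$. Applied to sets that depend on finitely many coordinates, this proves (ii). Applied to $\nu=\nu_\ast$ and the open set $Y^\up$, it gives
\[
\ga(Y^\up)\leq\nu_\ast(Y^\up)\leq\liminf_{t\to\infty}\mu_t(Y^\up)=\ga(Y^\up).
\]
Thus $\ga(Y^\up)=\nu_\ast(Y^\up)$ for all $Y\in\Hi$, finite or not. We denote this number by $h(Y)$.

\emph{Step 3: convergence of the dual.} Fix $Y\in\Hi$ and $x_1,\ldots,x_n\in\Sf$. Choose $z\in\Sf$ with $z\geq x_k$ for all $k$, and let $E:=\bigcap_k\Omega_{x_k}\sub\Omega_z$. For each $k$,
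\[
E\cap\{X^{x_k}_t\in Y^\up\}\sub E\cap\{X^z_t\in Y^\up\},
\]
and by Lemma~\ref{L:stable} the probabilities of both events tend to $h(Y)\P[E]$. Hence the probability of the intersection of the $n$ events on the left has the same limit. Outside $E$, one of the processes $X^{x_k}$ is eventually $\un 0$. By (\ref{dual}) and the stationarity of the flow,
\[
\E^Y\Big[\prod_{k=1}^n\psi(x_k,Y_t)\Big]=\P\big[X^{x_k}_t\in Y^\up\ \forall k\big]\asto{t}h(Y)\,\P[E].
\]
In view of (\ref{upchar}), this proves (\ref{cc}) with $h$ in place of $p$.

\emph{Step 4: identification of the weight.} We apply Step 3 to the dual started in the invariant law $\nuY$. By survival and (\ref{upchar}) we have $\nuY\neq\de_\emptyset$, so $\int h\,\di\nuY=1$. Let $x_K$ denote the configuration that equals $x$ on $K$ and $0$ elsewhere. Then $h(Y)=\sup_K\int\nu_\ast(\di x)\psi(x_K,Y)$, which shows that $h$ is lower semi-continuous.

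By (\ref{dual}) and the invariance of $\nu_\ast$, the process $h(Y_t)$ is a bounded martingale. Let $h_\infty$ be its a.s.\ limit along rational times. For $\eps>0$, the set $\{h>1-\eps\}$ is open and has full $\nuY$-measure, so Step 3 gives
\[
\P^Y[h_\infty\geq 1-\eps]\geq\liminf_{n\to\infty}\P^Y[h(Y_n)>1-\eps]\geq h(Y).
\]
Thus $\P^Y[h_\infty=1]\geq h(Y)=\E^Y[h_\infty]$, which forces $\P^Y[h_\infty>0]=h(Y)$.

If $Y_t$ does not converge to $\emptyset$, then there is an $x\in\Sf$ with $\psi(x,Y_t)=1$ at arbitrarily large times. By left continuity, we can take these times rational. At each of them $h(Y_t)\geq\nu_\ast(\{x\}^\up)$, so $h_\infty>0$ by (\ref{support}). This proves $p(Y)\leq h(Y)$. On the other hand, for each $x\in\Sf$,
\[
p(Y)\geq\limsup_{n\to\infty}\P^Y[\psi(x,Y_n)=1]=h(Y)\tet(x),
\]
so $p(Y)\geq h(Y)$ by (\ref{levy}). Together with (\ref{support}), this proves (iii).

\emph{The converse.} By L\'evy's zero-one law, $p(Y_n)$ converges a.s.\ to the indicator of the event that $Y_t$ does not converge to $\emptyset$. The dual preserves $\Hf$, so if $p$ is positive somewhere on $\Hf$, then its supremum over $\Hf$ is one. For $Y\in\Hf$ we have $Y^\up\sub V_K$ for some finite $K$. Hence (\ref{dual}), (\ref{upchar}) and (\ref{cc}) give
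\[
\ell(x)\geq\lim_{t\to\infty}\P[X^x_t\in Y^\up]=p(Y)\tet(x)\qquad(x\in\Sf).
\]
Taking the supremum over $Y\in\Hf$ proves persistence.
\end{proof}

\subsection{Symmetric spin systems}\label{S:sym}

In this subsection we prove Theorem~\ref{T:sym}. We fix a symmetric spin system that survives. The theorem concerns only the law of the forward process, so we may choose a convenient graphical representation. Let the \emph{birth marks} and \emph{death marks} be independent Poisson sets of unit intensity on $\Z^d\times\R\times(0,\max\beta]$ and $\Z^d\times\R\times(0,\max\kappa]$. A birth mark $(j,t,u)$ makes $j$ occupied if $u\leq\beta(X_{t-}-j)$. A death mark $(j,t,u)$ makes $j$ vacant if $u\leq\kappa(X_{t-}-j)$.

For $A\sub D\sub\Z^d$, let $X^{A,D}_t$ be the process that starts in $A$ and uses only the marks at sites in $D$. It increases with $A$, with $D$, and with the set of birth marks, and it decreases with the set of death marks. We use \emph{Harris' inequality} \cite[Thm~20.4]{LP18}: events that increase with the birth marks and decrease with the death marks are positively correlated, and hence so are their complements.

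For each $N$, the probability that all particles die before any birth occurs is bounded away from zero over all initial states with at most $N$ particles. Since $\tet(X^x_t)\to 1$ on $\Omega_x$, it follows that
\begin{equation}\label{grow}
\P\big[|X^x_t|\geq N\big]\asto{t}\tet(x)\qquad(x\mbox{ finite},\ N\geq 1).
\end{equation}

For a given $n$, we call $i+B_n$ the \emph{seed} with centre $i$. Put $c_n:=\P[X^{\{0\},B_n}_1=B_n]>0$. A set $A$ with at least $N$ elements contains the centres of at least $N/|B_{2n}|$ disjoint seeds. Therefore
\begin{equation}\label{seed}
\P\big[X^{\{i\},i+B_n}_1=i+B_n\mbox{ for some }i\in A\big]\geq 1-(1-c_n)^{N/|B_{2n}|}.
\end{equation}
Given $L$, we define for $\sig\in\{-1,1\}^d$ and $1\leq a\leq d$
\[
Q_\sig:=\{i\in B_L:\sig_bi_b\geq 0\ \forall 1\leq b\leq d\},\qquad F_{a,\sig}:=\{i\in Q_\sig:|i_a|>L-R\}.
\]

\begin{lemma}[Seeds on the top and the sides]\label{L:box}
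For each $0<\eps<1$, there are integers $n$ and $L\geq\max\{n,2R\}$, a time $T>0$, and a direction $a$, such that $\tet(B_n)\geq 1-\eps$ and the following holds for all $\sig$.
\begin{enumerate}
\item For each $t\in[T/2,T]$, with probability at least $1-2\eps$, the set $X^{B_n,B_{2L}}_t$ contains a seed with centre in $Q_\sig$.
\item With probability at least $1-3\eps$, there is a $t\leq T$ such that $X^{B_n,B_{2L}}_t$ contains a seed with centre in $F_{a,\sig}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{levy}), we can choose $n$ such that $q:=1-\tet(B_n)$ satisfies $2\sqrt q\leq\eps^{d2^d}$. Then $0<2q<\sqrt q$. Choose $N$ such that $(1-c_n)^{N/|B_{2n}|}\leq\eps$. For $L\geq\max\{n,2R\}$ put
\[
Z^L_t:=X^{B_n,B_L}_t,\qquad\phi_L(t):=\P\big[|Z^L_t|<2^dN\big].
\]
By (\ref{grow}), there is a $t_0$ such that $\P[|X^{B_n}_t|<2^dN]\leq 2q$ for all $t\geq t_0$. The function $\phi_L$ is continuous and tends to one at infinity. As $L\to\infty$, it decreases to $\P[|X^{B_n}_t|<2^dN]$, locally uniformly in $t$. Hence
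\[
T_L:=\inf\{t\geq t_0:\phi_L(t)\geq\sqrt q\}
\]
is finite and increases to infinity with $L$. For large $L$,
\begin{equation}\label{TL}
\phi_L\leq\sqrt q\ \mbox{ on }[t_0,T_L]\qquad\mbox{and}\qquad\phi_L(T_L)=\sqrt q.
\end{equation}

Define
\[
W_L:=\int_0^{T_L}|Z^L_t\beh B_{L-R}|\,\di t,\qquad A_L:=\big\{W_L\leq d2^dN^2,\ |Z^L_{T_L}|<2^dN\big\}.
\]
Condition on the marks in $B_L\times(0,T_L]$. The number of birth marks $(j,t,u)$ with $j\notin B_L$, $0<t\leq T_L$ and $u\leq\beta(Z^L_{t-}-j)$ is then Poisson, with mean at most $|B_R|(\max\beta)W_L$. If there are none, then $X^{B_n}$ and $Z^L$ agree up to time $T_L$. So on $A_L$, the conditional probability that $X^{B_n}$ dies out is bounded below by a positive constant that does not depend on $L$. By L\'evy's zero-one law, a.s.\ only finitely many $A_L$ occur if $X^{B_n}$ survives. Thus $\limsup_L\P[A_L]\leq q$. We fix $L$ so large that (\ref{TL}) holds, $\P[A_L]\leq 2q$, and $T:=T_L+1\geq 2t_0+2$.

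To prove (i), let $t\in[T/2,T]$, so that $t-1\in[t_0,T_L]$. The sets $Q_\sig$ cover $B_L$. By reflection symmetry, Harris' inequality and (\ref{TL}),
\[
\P\big[|Z^L_{t-1}\cap Q_\sig|<N\big]^{2^d}\leq\phi_L(t-1)\leq\eps^{2^d}.
\]
Now (i) follows from (\ref{seed}), applied at time $t-1$.

To prove (ii), put $W_{a,\sig}:=\int_0^{T_L}|Z^L_t\cap F_{a,\sig}|\,\di t$. The $d2^d$ sets $F_{a,\sig}$ cover $B_L\beh B_{L-R}$. Two applications of Harris' inequality give
\[
\prod_{a,\sig}\P[W_{a,\sig}\leq N^2]\leq\P[W_L\leq d2^dN^2]\leq\frac{\P[A_L]}{\phi_L(T_L)}\leq 2\sqrt q\leq\eps^{d2^d}.
\]
By reflection symmetry the factors do not depend on $\sig$. So there is an $a$ such that $\P[W_{a,\sig}\leq N^2]\leq\eps$ for all $\sig$.

On the event $W_{a,\sig}>N^2$, one of two cases occurs. The first is that $|Z^L_t\cap F_{a,\sig}|\geq N$ for some $t\leq T_L$. Applying (\ref{seed}) at the first such time, we see that the probability that this case occurs and no seed is produced is at most $\eps$. The second is that $Z^L_t$ meets $F_{a,\sig}$ for a set of times in $[0,T_L]$ of Lebesgue measure greater than $N$. Let $\tau_1$ be the first time at which $Z^L$ meets $F_{a,\sig}$, and let $\tau_{k+1}$ be the first such time in $[\tau_k+1,\infty)$. In the second case $\tau_N\leq T_L$. Each $\tau_k\leq T_L$ leads to a seed with centre in $F_{a,\sig}$ at time $\tau_k+1$ with conditional probability at least $c_n$. So the probability that the second case occurs and no seed is produced is at most $(1-c_n)^N\leq\eps$.
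\end{proof}

\begin{lemma}[Block estimate]\label{L:block}
Let $\eps,n,L,T,a$ be as in Lemma~\ref{L:box}, and let $v$ be $2L$ times the $a$-th unit vector. For each $i\in B_L$ and $w\in\{-v,v\}$, with probability at least $1-22\eps$, the set $X^{i+B_n,B_{5L}}_{5T}$ contains a seed with centre in $w+B_L$.
\end{lemma}

\begin{proof}
By symmetry we may take $w=v$. We move the seed repeatedly, using translates of the events in Lemma~\ref{L:box}, the strong Markov property, and monotonicity.

As long as the $a$-th coordinate of the centre is less than $L$, we use part (ii) with $\sig_a=1$, stopping when the new seed first appears. For $b\neq a$ we choose $\sig_b$ opposite to the sign of the $b$-th coordinate, which therefore stays in $[-L,L]$. Each move increases the $a$-th coordinate by an amount in $(L/2,L]$. After at most four moves, the centre lies in $v+B_L$.

The time $r$ that remains until $5T$ lies in $[T,5T]$. We divide it into $\lceil r/T\rceil\leq 5$ equal parts, whose length lies in $[T/2,T]$. In each of them we use part (i), choosing $\sig$ so that every coordinate moves in the direction of $v$. The centre then stays in $v+B_L$.

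All centres lie in $B_{3L}$, so only marks in $B_{5L}$ are used. The probability that some move fails is at most $4\cdot 3\eps+5\cdot 2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sym}]
Fix $\eta>0$ and apply Lemma~\ref{L:block} with a small $\eps\leq\eta$. For $k+m$ even, call $(k,m)$ \emph{wet} if $X^{B_n}_{5mT}$ contains a seed with centre in $kv+B_L$. In that case, choose one such seed by a fixed rule. Let $G_{k,m}$ be the event that this seed, using only the marks in $kv+B_{5L}$, produces seeds with centres in both sets $(k\pm 1)v+B_L$ at time $5(m+1)T$. If $(k,m)$ is not wet, let $G_{k,m}$ be the whole space. Given $\Fi_{5mT}$, these events are $5$-dependent in $k$ and have probability at least $1-44\eps$. If $\eps$ is small enough, then Lemma~\ref{L:op} in the appendix shows that $(0,2m)$ is wet with probability at least $1-\eta$, for each $m$.

Since $\tet(B_n)\geq 1-\eps$, and a finite system visits finitely many sites in a bounded time, there is a finite $K$ such that $\P[X^{i+B_n}_s\in V_K]\geq 1-2\eps$ for all $i\in B_L$ and $s\leq 10T$. Hence $\ell(B_n)\geq 1-3\eta$. As $\eta$ is arbitrary and $\ell$ is monotone, $\ell(B_n)\to 1$ as $n\to\infty$.

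The function $\ell$ is translation invariant. So for all $x,s,N$ and $n$, formulas (\ref{fatou}) and (\ref{seed}) give
\[
\ell(x)\geq\E\big[\ell(X^x_{s+1})\big]\geq\P\big[|X^x_s|\geq N\big]\big(1-(1-c_n)^{N/|B_{2n}|}\big)\ell(B_n).
\]
If $x$ is finite, we let $s$, then $N$, and then $n$ tend to infinity, and (\ref{grow}) gives $\ell(x)\geq\tet(x)$. If $x$ is infinite, we take $s=0$ and obtain $\ell(x)=1$.
\end{proof}

\subsection{The weight of the upper invariant law}\label{S:weight}

In this subsection we prove Proposition~\ref{P:inf} and Lemma~\ref{L:equiv}. Taking $x=\un 1$ in (\ref{dual}) shows that
\begin{equation}\label{alive}
\P^Y[Y_t\neq\emptyset]=\P[X^{\un 1}_t\in Y^\up]\qquad(Y\in\Hi,\ t\geq 0).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:inf}]
(i) Suppose that $Y$ contains infinitely many translates of $y$, and let $K$ be a box that contains $y$. Choose $i_1,i_2,\ldots$ such that $i_k+y\in Y$ and the boxes $i_k+K$ are disjoint. Start the process in $\nu_\ast$. By translation invariance and Fatou's lemma, with probability at least $\nu_\ast(V_K)$, infinitely many of these boxes contain a particle. Each such box is filled at time one by its own marks with a probability that is bounded away from zero, independently of the others. By invariance, $p(Y)=\nu_\ast(Y^\up)\geq\nu_\ast(V_K)$. Now let $K$ increase to $\Z^d$.

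(ii) Let $\rho_t:=\P[0\in X^{\un 1}_t]$. In the construction of Subsection~\ref{S:sym}, we have $\Xb_{-k-1,0}(\un 1)\leq\Xb_{-k,0}(\un 1)$. These configurations differ at the origin if the only mark there during $(-k-1,0]$ is a death mark before time $-k$ with $u\leq\min\kappa$. Hence $\rho_{k+1}<\rho_k$. For $k\geq 1$, let $O_k$ be the set of configurations whose density in $B_{n_k}$ exceeds $(\rho_k+\rho_{k+1})/2$. The law of $X^{\un 1}_t$ is ergodic under translations, being a factor of the marks. So we can choose $n_k$ such that
\[
\P[X^{\un 1}_k\in O_k]\geq 1-1/k\qquad\mbox{and}\qquad\P[X^{\un 1}_{k+1}\in O_k]\leq\eps 2^{-k}.
\]
The set $\bigcup_kO_k$ is open and increasing and does not contain $\un 0$, so it equals $Y^\up$ for some $Y\in\Hi$. The law of $X^{\un 1}_t$ decreases in $t$ and dominates $\nu_\ast$. Therefore $p(Y)\leq\sum_k\nu_\ast(O_k)\leq\eps$, while (\ref{alive}) gives $\P^Y[Y_t\neq\emptyset]\geq 1-1/k$ for all $k\geq t$. Since $\emptyset$ is a trap, the claim follows.
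\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:equiv}]
For $Y\in\Hf$, the two sides of (\ref{naive}) are $\nu_\ast(Y^\up)$ and $\nuX(Y^\up)$, by Theorem~\ref{T:crit} and (\ref{alive}). So (i) and (ii) are equivalent. By Theorem~\ref{T:crit}~(i), condition (i) is also equivalent to the statement in (iii) for finite $x$. If $x$ is infinite, then $\tet(x)=\ell(x)=1$. By Lemma~\ref{L:key} and monotonicity, every cluster point of the law of $X^x_t$ then lies between $\nu_\ast$ and $\nuX$. So (i) implies the statement in (iii) for infinite $x$ too.
\end{proof}

\subsection{The cooperative contact process}\label{S:coop}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If the process dies out, then $\nuY=\de_\emptyset$ by (\ref{upchar}), and $\E^Y[\psi(x,Y_t)]\leq\P[X^x_t\neq\un 0]\to 0$ for all finite $x$. So (\ref{cc}) holds. This covers the case $\al=1$, $\de>0$, where the process cannot leave a box that contains its initial state.

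If $\al<1$, $\de>0$, and the process survives, then Theorems \ref{T:crit} and \ref{T:sym} apply. If $\al<1$ and $\de=0$, then the process is irreducible. Since particles never die, it survives and is persistent, so Theorem~\ref{T:crit} applies.

The statement about invariant laws follows by integrating (\ref{cc}).
\end{proof}

We turn to Theorem~\ref{T:uniq}. Let $\rho_\ast$ be the density of $\nu_\ast$. Since $\nu_\ast\leq\nuX$ and both laws are translation invariant, they are equal as soon as $\rho_\ast\geq\rho$.

\begin{proof}[Proof of Theorem~\ref{T:uniq}~(i)]
Let $x=\{0\}$. As long as $X^x_t\neq\un 0$, the configurations $X^x_t\leq X^{\un 1}_t$ agree on the interval spanned by $X^x_t$. Indeed, the interior sites of this interval see the same neighbours in both processes, the interval shrinks when an extreme particle of $X^x$ dies, and a site that is added to it is occupied in both processes.

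The law $\nu_\ast$ is translation invariant and nontrivial, so it a.s.\ has particles on both sides of the origin. It is the limit law of $X^x_t$ given $\Omega_x$. Hence the conditional probability that the interval contains the origin tends to one. By Harris' inequality,
\[
\rho_\ast=\lim_{t\to\infty}\P[0\in X^x_t\,|\,\Omega_x]=\lim_{t\to\infty}\P[0\in X^{\un 1}_t\,|\,\Omega_x]\geq\rho.\qedhere
\]
\end{proof}

For part (ii) we need two known estimates for a supercritical contact process $\zeta$ on $\Z^d$, with all initial states coupled by the graphical representation. There are $c,C>0$ such that
\begin{gather}
\P[\zeta^{\un 1}_t\cap A=\emptyset]\leq\P[\zeta^A\mbox{ dies out}]\leq e^{-c|A|}\qquad(A\sub\Z^d,\ t\geq 0),\label{cp1}\\
\P\big[\zeta^{\{0\}}\mbox{ survives and }\zeta^{\{0\}}_t(i)\neq\zeta^{\un 1}_t(i)\big]\leq Ce^{-ct}\qquad(i\in B_{ct},\ t\geq 0).\label{cp2}
\end{gather}
The first is self-duality together with \cite[Thm~I.2.30]{Lig99}. The second was proved for large infection rates in \cite{DG82} and holds in the whole supercritical regime by \cite{BG90}; see \cite{Dur91,GM14}.

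\begin{proof}[Proof of Theorem~\ref{T:uniq}~(ii) and of the continuity of $\rho$]
Fix a point $(\al_0,\de_0)$ in $\{0\}\times[0,\de_{\rm c})$ or in $[0,1)\times\{0\}$. It has a bounded neighbourhood $U$ in $[0,1)\times[0,\infty)$ on which $X$ dominates one fixed supercritical contact process $\zeta$ with a positive death rate. In particular, $X$ survives and $\nu_\ast$ is defined on $U$. We write $\eps(t)$ for quantities that decay faster than any power of $t$, uniformly over $U$ and over the configurations and sites involved.

Call a configuration \emph{$t$-dense} if it meets every translate of $B_{t^{1/4}}$, and put
\[
f(t):=\sup\big\{\P[X^x_t(0)\neq X^{\un 1}_t(0)]:x\mbox{ is $t$-dense}\big\}.
\]
Let $x$ be $3t$-dense. For large $t$, each box $i+B_{\sqrt t}$ contains at least a constant times $t^{1/4}$ particles of $x$. By additivity and (\ref{cp1}), one of them starts a surviving copy of $\zeta$, except with probability $\eps(t)$. By (\ref{cp2}) and a union bound over these particles,
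\begin{equation}\label{coupled}
\P\big[\zeta^x_s(i)\neq\zeta^{\un 1}_s(i)\big]\leq\eps(t)\qquad(s\geq t,\ i\in\Z^d).
\end{equation}
Using (\ref{cp1}) again, we obtain
\begin{equation}\label{holes}
\P\big[X^x_s\cap(i+B_{t^{1/4}})=\emptyset\big]\leq\eps(t)\qquad(s\geq t,\ i\in\Z^d).
\end{equation}

Information travels only along nearest neighbour paths whose sites are updated in chronological order. A union bound over such paths gives a constant $M$ such that, except with probability $\eps(t)$, the function $y\mapsto\Xb_{s,s+t}(y)(i)$ depends only on $y\cap(i+B_{Mt})$.

For $s\in\{t,2t\}$, let $D_s(i)$ be the event that $X^x_{s+t}(i)\neq\Xb_{s,s+t}(\un 1)(i)$. By (\ref{holes}), except with probability $\eps(t)$, the union of $X^x_s$ and the complement of $i+B_{Mt}$ is $t$-dense. When it is, we have $\P[D_s(i)\,|\,\Fi_s]\leq f(t)+\eps(t)$.

Suppose that $X^x_{3t}(0)\neq X^{\un 1}_{3t}(0)$. Then $D_{2t}(0)$ occurs, by monotonicity. Moreover, outside an event of probability $\eps(t)$, the two processes differ at time $2t$ at some $i\in B_{Mt}$, and then $D_t(i)$ occurs. Since $D_t(i)\in\Fi_{2t}$, it follows that
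\[
f(3t)\leq|B_{Mt}|\,f(t)^2+\eps(t).
\]
Hence there is a $t_1$ such that, on all of $U$,
\begin{equation}\label{induct}
t\geq t_1\mbox{ and }f(t)\leq t^{-2d}\qquad\mbox{imply}\qquad f(3t)\leq(3t)^{-2d}.
\end{equation}

At the point $(\al_0,\de_0)$, the function $f$ decays faster than any power. If $\de_0>0$, then $X$ is itself a supercritical contact process, and this follows from (\ref{coupled}) because a $t$-dense set is $3t$-dense. If $\de_0=0$, then a particle in $B_{t^{1/4}}$ spreads to the origin before time $t$, except with probability $\eps(t)$. So we can fix $t_2\geq t_1$ with $f(t_2)<t_2^{-2d}$ at $(\al_0,\de_0)$. For nearby parameters, the graphical representations can be coupled so that with high probability they agree in any given bounded space-time region. Thus $f(t_2)$ is continuous in the parameters. By (\ref{induct}), $f(3^kt_2)\to 0$ on an open neighbourhood $U'\sub U$ of $(\al_0,\de_0)$.

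The law $\nu_\ast$ is concentrated on infinite configurations. By the complete convergence theorem for $\zeta$ \cite[Thm~I.2.27]{Lig99}, it dominates the upper invariant law of $\zeta$. By (\ref{cp1}), a configuration with law $\nu_\ast$ therefore misses a given translate of $B_{t^{1/4}}$ with probability $\eps(t)$. Filling the complement of $B_{Mt}$ as before, we obtain
\[
\rho-\rho_\ast\leq\int\nu_\ast(\di x)\,\P\big[X^x_t(0)\neq X^{\un 1}_t(0)\big]\leq f(t)+\eps(t).
\]
So $\nu_\ast=\nuX$ on $U'$. We let $U_d$ be the union of the sets $U'$.

Finally, let $(\al_n,\de_n)\to(\al,\de)\in U'$. Each cluster point $\nu$ of the corresponding upper invariant laws is invariant for the parameters $(\al,\de)$, by \cite[Prop.~I.2.14]{Lig85}. It dominates the upper invariant law of $\zeta$, so it is nontrivial. Hence $\nu_\ast\leq\nu\leq\nuX$, which gives $\nu=\nuX$. This proves that $\rho$ is continuous on $U_d$.
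\end{proof}

\subsection{A system with two nontrivial phases}\label{S:two}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Let $\Delta_1:=\{(1,1),(1,-1)\}$ and $\Delta_2:=\{(1,1),(-1,1)\}$. For $0<\eps<1$ and $R\geq 1$, the rates
\begin{align*}
\beta(x)&:=1_{\{\Delta_1\sub x\ \text{or}\ -\Delta_1\sub x\}}+\eps\,1_{\{x\cap B_R\beh\{0\}\neq\emptyset\}},\\
\kappa(x)&:=1_{\{x\cap\Delta_2=\emptyset\ \text{or}\ x\cap(-\Delta_2)=\emptyset\}}+\eps
\end{align*}
define a symmetric spin system $X$. We construct it from four Poisson clocks at each site, one for each term. Let $X^-$ be the system in which the second term of $\beta$ is omitted. Let $X^+$ be the system in which that term is replaced by the constant $\eps$, and the second term of $\kappa$ is omitted. Neither depends on $R$, and the order $X^-\leq X\leq X^+$ is preserved in time. Exchanging the two coordinates, and also exchanging occupied and vacant sites, turns $X^-$ into $X^+$.

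\emph{Step 1: for small $\eps$, the process $X^-$ started in $\un 1$ has density at least $2/3$ at all times.} Let $\tau$ be a large even integer, put $H:=\tau^2$, and define blocks
\[
C_{k,l}:=\{2k,2k+1\}\times\{lH,\ldots,(l+1)H-1\}\qquad(k,l\in\Z).
\]
Call $(k,l,m)$ \emph{good} if the following holds during $(m\tau,(m+1)\tau]$ in the union of the nine blocks $C_{k',l'}$ with $|k'-k|,|l'-l|\leq 1$:
\begin{itemize}
\item[(a)] no death clock of rate $\eps$ rings;
\item[(b)] each birth clock of rate one rings in both halves of the time interval;
\item[(c)] there is no path of $H/2$ sites, each a diagonal neighbour of the previous one, along which the death clocks of rate one ring in chronological order.
\end{itemize}
The probabilities that (b) and (c) fail are at most $36He^{-\tau/2}$ and $18H(4\tau)^{H/2}/(H/2)!$, and both tend to zero as $\tau\to\infty$. By choosing first $\tau$ and then $\eps$, we can make the probability of being good as close to one as we wish. The good points form a $2$-dependent field.

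Suppose that $(k,l,m)$ is good and that the three blocks $C_{k+1,l'}$ with $|l'-l|\leq 1$ are full at time $m\tau$. Their union is a strip of width two. By (a), a site in the strip that is not in its top or bottom row can die only if one of its diagonal neighbours in the strip is vacant. By (c), the rows at distance at least $H/2$ from both ends of the strip stay full throughout the time interval. So the sites $j$ in column $2k+1$ with heights from $lH-1$ to $(l+1)H$ have $j+\Delta_1$ occupied throughout. They cannot die, and by (b) they are occupied after the first half of the interval. The same argument fills the sites of $C_{k,l}$ in column $2k$ during the second half. Thus $C_{k,l}$ is full at time $(m+1)\tau$. By symmetry, the same holds with $k-1$ in place of $k+1$.

Consequently, the field of full blocks dominates the cellular automaton that starts in $\un 1$, puts a zero at each point that is not good, and otherwise applies the monotone rule
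\[
\Phi(z)(k,l):=\min_{|l'-l|\leq 1}z(k+1,l')\ \vee\min_{|l'-l|\leq 1}z(k-1,l').
\]
If all zeros of $z$ lie in the columns $k_1,\ldots,k_2$, then all zeros of $\Phi(z)$ lie in the columns $k_1+1,\ldots,k_2-1$. So $\Phi$ is an eroder. By Propositions \ref{P:lss} and \ref{P:toom}, we can fix $\tau$ and $\eps$ such that the density of $X^-_{m\tau}$ is at least $2/3$ for all $m$. The density is nonincreasing in time, so the claim follows.

\emph{Step 2: for this $\eps$ and large even $R$, the process $X$ survives.} Write $R=2r$ and $I_k:=(kr,0)+\{0,\ldots,r-1\}^2$. Start $X$ in $I_0$, and call $(k,m)$ wet if $|X_m\cap I_k|\geq r$. Given $\Fi_m$ and that $(k,m)$ is wet, the following happens during $(m,m+1]$ with a probability that tends to one as $r\to\infty$, uniformly in $X_m$. First, at least one particle of $X_m\cap I_k$ sees no ring of a death clock. Second, in each of the squares $I_{k\pm 1}$, at least $r$ of the $r^2$ sites see a ring of the birth clock of rate $\eps$ and no ring of a death clock. These sites are within distance $R$ of that particle, so $(k\pm 1,m+1)$ are wet. The events described are conditionally $2$-dependent in $k$. By Lemma~\ref{L:op}, $X$ survives for large $r$.

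\emph{Step 3: conclusion.} By Step 1, the density of $\nuX$ is at least $2/3$, while $X^+$ started in $\un 0$ has density at most $1/3$ at all times. Let $\mu$ be the law of $X^+_1$. It is concentrated on infinite configurations, so $\ell(\mu)=1$ for the process $X$, by Theorem~\ref{T:sym} and (\ref{fatou}). Lemma~\ref{L:key} gives
\[
\nu_\ast\big(\{x:0\in x\}\big)\leq\liminf_{t\to\infty}\P^\mu[0\in X_t]\leq\sup_{t\geq 0}\P[0\in X^+_{t+1}]\leq\tfrac13.
\]
Hence $\nu_\ast\neq\nuX$.
\end{proof}

\appendix

\section{Appendix}

\subsection{Comparison results}

A random field indexed by a subset of $\Z^D$ is \emph{$M$-dependent} if its restrictions to any two sets at $\ell^\infty$-distance greater than $M$ are independent. We cite the following result from \cite{LSS97}.

\begin{proposition}[Domination of product measures]\label{P:lss}
For all $D$, $M$ and $q<1$ there is an $\eps>0$ such that each $M$-dependent $\{0,1\}$-valued field on a subset of $\Z^D$, whose coordinates equal one with probability at least $1-\eps$, stochastically dominates the product measure with density $q$.
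\end{proposition}

Let $\Phi$ be a monotone, translation invariant, finite range map from $\{0,1\}^{\Z^d}$ into itself that fixes $\un 0$ and $\un 1$. It is an \emph{eroder} if each configuration with finitely many zeros is mapped to $\un 1$ by some iterate of $\Phi$. The next result is Toom's stability theorem \cite{Too80}; see also \cite[Thm~2]{SST22}.

\begin{proposition}[Stability of eroders]\label{P:toom}
Let $\Phi$ be an eroder. Put $z_0:=\un 1$ and $z_{m+1}(i):=g_m(i)\wedge\Phi(z_m)(i)$, where the $g_m(i)$ are independent Bernoulli variables with mean $q$. Then $\inf_m\P[z_m(0)=1]\to 1$ as $q\to 1$.
\end{proposition}

The last lemma is a version of the usual comparison with oriented percolation, and its proof is a standard contour argument; compare \cite{Dur84}. The indices $(k,m)$ range over the pairs of integers with $m\geq 0$ and $k+m$ even.

\begin{lemma}[Comparison with oriented percolation]\label{L:op}
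For each $\eta>0$ there is an $\eps>0$ with the following property. Let $({\cal A}_m)_{m\geq 0}$ be a filtration, and let $G_{k,m}\in{\cal A}_{m+1}$ be events that, given ${\cal A}_m$, are $5$-dependent in $k$ and have probability at least $1-\eps$. Suppose that a random set of points, called wet, contains $(0,0)$, and contains $(k\pm 1,m+1)$ whenever $(k,m)$ is wet and $G_{k,m}$ occurs. Then $\P[(0,2m)\mbox{ is wet}]\geq 1-\eta$ for all $m$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{P:lss} to one level $m$ at a time. This reduces the claim to independent oriented site percolation with a parameter $q$ close to one. After a rotation, we must bound the probability that no up-right path of open sites joins the corners $(0,0)$ and $(m,m)$ of the square $\{0,\ldots,m\}^2$.

Suppose that there is no such path and that $(0,0)$ is open. Then a self-avoiding path in the dual lattice runs from the left or top side of the square to the bottom or right side, with sites that can be reached from $(0,0)$ on its right, and sites that cannot be reached on its left. Let $l$ be its length. The first coordinate minus the second is negative at its start and positive at its end. So there are at most $2l$ possible starting points, and at least $l/2$ steps go right or down. Each such step has a closed site on its left, and each site is counted in this way at most twice. The probability in question is therefore at most
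\[
1-q+\sum_{l\geq 1}2l\,3^l(1-q)^{l/4},
\]
which does not depend on $m$ and tends to zero as $q\to 1$.
\end{proof}

\end{document}
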